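\documentstyle[preprint,aps]{revtex}
\begin{document}
\draft

\title{Step-induced non-collinearity and easy-axis switching in ultrathin Co/Cu films: exact study}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a Cu wire at a step makes the ground state of a Co film non-collinear. For a classical spin model with two inequivalent steps per period, and for all terrace widths and step anisotropies, we prove that a non-collinear state wins if and only if one explicit expression is negative. Below a threshold set by the domain-wall energy, the easy axis jumps between strictly collinear states. Above it a non-collinear phase intervenes, and we find its boundaries in closed form. We also prove a criterion, with explicit error bounds, for atomistic cells of any shape with exchange constants of either sign.
\end{abstract}

\narrowtext

A few hundredths of a monolayer of copper turn the easy axis of a stepped Co/Cu(001) film abruptly through $90^\circ$, even when the film is twenty layers thick \cite{weber1}. Other adsorbates act in the same way \cite{weber2}. The adatoms collect in ``wires'' along the step edges, so a perturbation of a few atomic rows decides the direction of the whole film. It is natural to ask whether the moments stay parallel while this happens.

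Smirnov and Bratkovsky \cite{sb96} studied this question {\em ab initio} for a 2.5-layer film with a terrace and a trough. They found that a trial state with two Co rows turned by $90^\circ$ lies slightly below the ferromagnet, and concluded that the wire promotes non-collinear order and thereby the switching. They later reported canting of up to about $30^\circ$ \cite{sb97}. The calculation of Ref.~\cite{sb96} has no spin-orbit coupling and so cannot select an axis. Cinal and Umerski \cite{cinal} included this coupling and obtained the shift of the step anisotropy caused by Cu, but kept all moments parallel.

Spin models have been used to treat twisting and anisotropy together. Twisted states are known for interface anisotropies \cite{thiaville} and for laterally modulated ones \cite{elmers}. Hyman, Zangwill, and Stiles \cite{hzs} analyzed field reversal for identical steps and found the linear instability of the uniform state. Second-order perturbation theory shows that spatially varying couplings favor canting \cite{slon,dieny,usadel}. Neither a linear instability nor an expansion locates the ground state, however, since a strongly twisted state may win first.

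Here we replace the tendency found in Ref.~\cite{sb96} by a necessary and sufficient condition, obtained by minimizing over all spin configurations. It covers the terrace-and-trough geometry with arbitrary widths, and to our knowledge it has not been given before. The results are exact for the classical zero-temperature energies defined below. The electronic structure enters through their constants, which we do not recompute. Antisymmetric exchange and the nonlocal part of the dipolar energy are omitted.

Let $y$ run along the steps, $x$ across them, and $z$ along the normal. For unit vectors ${\bf e}_i$ on the Co sites we take
\begin{equation}
E=\sum_{i<j}J_{ij}(1-{\bf e}_i\cdot{\bf e}_j)
+\sum_i\left(k_i e_{ix}^2+q_i e_{ix}^2e_{iy}^2+d_i e_{iz}^2\right).
\label{atom}
\end{equation}
The $J_{ij}$ are exchange constants \cite{lkag}, and the $k_i$ describe the uniaxial anisotropy of the steps. The fourfold constants $q_i\ge0$ favor the $x$ and $y$ axes, as in Co/Cu(001) with $\langle110\rangle$ steps. The easy-plane constants satisfy $d_i>q_i$. With $u=e_x^2$,
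\begin{equation}
q\,e_x^2e_y^2+d\,e_z^2=q\,u(1-u)+(d-qu)e_z^2\ \ge\ q\,u(1-u).
\label{plane}
\end{equation}

We first use the continuum form of Eq.~(\ref{atom}), in which ${\bf e}$ is uniform through the thickness and each step is a line \cite{hzs}. Put $\theta=\arcsin|e_x|$, so that $u=\sin^2\theta$ and $|\nabla{\bf e}|\ge|\nabla\theta|$. By Eq.~(\ref{plane}) ground states lie in the plane, and variation along $y$ only adds energy. A period contains two steps, with angles $\theta_1$ and $\theta_2$, joined by two terraces $\alpha=1,2$ of widths $L_\alpha$. Its energy per unit step length is
\begin{equation}
E=\sum_{\alpha}\int_0^{L_\alpha}\left(A_\alpha\theta'^2+K_\alpha\sin^2\theta\cos^2\theta\right)dx
+\kappa_1u_1+\kappa_2u_2 .
\label{cont}
\end{equation}
The stiffnesses $A_\alpha>0$ and fourfold constants $K_\alpha>0$ include the local thickness. The step anisotropies $\kappa_1,\kappa_2$ have any sign. In the film of Ref.~\cite{sb96}, step 1 is bare and step 2 carries the Cu wires. In a vicinal film they are the buried step and the surface step.

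A state is collinear when $\theta$ is constant. We identify states related by reflections of $e_x$ or $e_y$. Let $\sigma_\alpha=\sqrt{A_\alpha K_\alpha}$ be the energy of a $90^\circ$ wall and $\ell_\alpha=L_\alpha\sqrt{K_\alpha/A_\alpha}$ the reduced width. Define
\begin{equation}
S=\sum_\alpha\sigma_\alpha\tanh\frac{\ell_\alpha}{2},\qquad
C=\sum_\alpha\sigma_\alpha\coth\frac{\ell_\alpha}{2},
\end{equation}
\begin{equation}
D=SC+\kappa_1\kappa_2+\frac12(S+C)\,|\kappa_1+\kappa_2| .
\label{D}
\end{equation}
Our main result is the following.

{\em If $D<0$, every ground state of Eq.~(\ref{cont}) is non-collinear. If $D\ge0$, the ground state is $\theta\equiv0$ for $\kappa_1+\kappa_2>0$ and $\theta\equiv\pi/2$ for $\kappa_1+\kappa_2<0$, and both are ground states for $\kappa_1+\kappa_2=0$. For $D\ge0$ there are no others, except at the degenerate points $\ell_1=\ell_2$, $\kappa_1=-\kappa_2=\pm(\sigma_1+\sigma_2)$. The same holds for a film of any number of periods with periodic boundary conditions.}

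We start the proof with a single terrace. Let $t\in[0,\ell]$ be the reduced distance from step 1, and let a dot denote $d/dt$. We claim that every profile of finite energy obeys
\begin{equation}
\int_0^\ell(\dot\theta^2+\sin^2\theta\cos^2\theta)\,dt\ \ge\
\frac12\tanh\frac{\ell}{2}\,\sin^2(\theta_2+\theta_1)
+\frac12\coth\frac{\ell}{2}\,\sin^2(\theta_2-\theta_1).
\label{key}
\end{equation}
The right side is at least $|\sin(\theta_2+\theta_1)\sin(\theta_2-\theta_1)|=|u_2-u_1|$. Thus Eq.~(\ref{key}) sharpens Bogomol'nyi's bound \cite{bogo} on an interval of finite length.

Following the classical Hamilton--Jacobi method, we subtract a total derivative. Put $T=\tanh(t/2)$, $\varphi_\pm=\theta(t)\pm\theta_1$, $s_\pm=\sin^2\varphi_\pm$, and
\begin{equation}
R=\frac12\left(Ts_++\frac{s_-}{T}\right),\qquad
g=\frac12\frac{\partial R}{\partial\theta}
=\frac14\left(T\sin2\varphi_++\frac{\sin2\varphi_-}{T}\right).
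\end{equation}
Let $m=\frac12\sin2\varphi_+\sin2\varphi_-$. Using $2\theta=\varphi_++\varphi_-$ and $\dot T=(1-T^2)/2$, we find
\begin{eqnarray}
4\sin^2\theta\cos^2\theta&=&s_++s_--2s_+s_-+m,\nonumber\\
4\,\partial R/\partial t&=&(1-T^2)s_++(1-T^{-2})s_-,\nonumber\\
4g^2&=&T^2s_+(1-s_+)+T^{-2}s_-(1-s_-)+m .
\end{eqnarray}
The first line minus the other two equals $(Ts_+-s_-/T)^2$. Since $\dot R=\partial R/\partial t+2g\dot\theta$, it follows that
\begin{equation}
\dot\theta^2+\sin^2\theta\cos^2\theta
=\dot R+(\dot\theta-g)^2+\frac14\left(Ts_+-\frac{s_-}{T}\right)^2 .
\label{squares}
\end{equation}
The Cauchy--Schwarz inequality gives $s_-\le t\int_0^t\dot\theta^2dt'$, so $R\to0$ as $t\to0$. Integration of Eq.~(\ref{squares}) proves Eq.~(\ref{key}).

We can now add the steps. The substitution $\theta\to\pi/2-\theta$ reverses both $\kappa$'s and shifts $E$ by a constant, so we may assume $\kappa_1+\kappa_2\ge0$. The lowest collinear energy is then $E=0$, at $\theta\equiv0$. Introduce
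\begin{equation}
X=\sin\theta_1\cos\theta_2,\qquad Y=\cos\theta_1\sin\theta_2 .
\end{equation}
Then $\sin(\theta_2\pm\theta_1)=Y\pm X$, while $u_1=X^2+u_1u_2$ and $u_2=Y^2+u_1u_2$. We multiply Eq.~(\ref{key}) by $\sigma_\alpha$ and sum over the terraces. With $\Gamma=(C+S)/2$ and $B=(C-S)/2>0$, the result is
\begin{eqnarray}
E&\ge&F(X,Y)+(\kappa_1+\kappa_2)u_1u_2,\label{lower}\\
F(X,Y)&=&(\Gamma+\kappa_1)X^2+(\Gamma+\kappa_2)Y^2-2BXY .
\end{eqnarray}
The form $F$ has positive trace and determinant $D$. Hence $D\ge0$ implies $E\ge0$ for every profile, however strongly twisted.

If $D<0$, choose real numbers $X,Y$ with $F(X,Y)<0$. Let $f$ solve $\ddot f=f$ on each terrace with end values $X$ and $Y$. Direct integration gives $E[\epsilon f]=\epsilon^2F(X,Y)+O(\epsilon^4)$. For small $\epsilon$ this lies below every collinear energy.

It remains to find all states with $E=0$ when $D\ge0$. It suffices to show $X=Y=0$. That gives $u_1=u_2$, so the step terms are nonnegative, the terrace integrals vanish, and $\theta$ is constant. There are three cases.

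(i) If $D>0$, then $F$ is positive definite and $X=Y=0$.

(ii) If $D=0$ and $\kappa_1+\kappa_2>0$, Eq.~(\ref{lower}) forces $u_1u_2=0$ and hence $XY=0$. Both diagonal coefficients of $F$ are positive, since their product is $B^2$. Again $X=Y=0$.

(iii) If $D=0$ and $\kappa_1+\kappa_2=0$, the last square in Eq.~(\ref{squares}) must vanish on both terraces. Thus $\tanh^2(\ell_\alpha/2)(X+Y)^2=(Y-X)^2$ for $\alpha=1,2$, which gives $X=Y=0$ unless $\ell_1=\ell_2$. In that event we are at a degenerate point, where the wall segments $\tan\theta=e^{\pm t}\tan\theta_1$, with the sign of $\kappa_1$, also have $E=0$.

To pass to several periods, note that $E$ is unchanged when a real-valued $\theta$ is folded into $[0,\pi/2]$. Ground states exist by the usual compactness argument, and they therefore satisfy the unconstrained equation
\begin{equation}
\ddot\theta=\sin\theta\cos\theta\cos2\theta
\label{EL}
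\end{equation}
on each terrace. At a step, the two slopes pointing away from it, weighted by $A_\alpha$, add up to $\kappa\sin\theta\cos\theta$. Wherever a ground state touches $0$ or $\pi/2$ its slopes vanish, so it is constant. A non-collinear ground state thus lies strictly between these values.

We now use a standard argument from Aubry's theory \cite{aubry}. The pointwise minimum and maximum of two profiles have the same total energy as the two profiles. The minimum of all translates of a ground state is therefore a ground state with the period of the steps. If the original state is non-collinear, this minimum is neither $0$ nor $\pi/2$. The one-period result then applies, and the proof is complete.

We next follow the switching as Cu lowers $\kappa_2$ at fixed $\kappa_1>0$. For $\kappa_2\ge-\kappa_1$ we have $D=(\Gamma+\kappa_1)(\Gamma+\kappa_2)-B^2$, and for $\kappa_2\le-\kappa_1$ we have $D=(\Gamma-\kappa_1)(\Gamma-\kappa_2)-B^2$. At the crossing $D=\kappa_c^2-\kappa_1^2$, where
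\begin{equation}
\kappa_c=\sqrt{SC}\ \ge\ \sigma_1+\sigma_2 .
\label{kc}
\end{equation}
By the Cauchy--Schwarz inequality, equality holds exactly when $\ell_1=\ell_2$. The two branches of $D$ vanish at
\begin{equation}
\kappa_+=\frac{B^2}{\Gamma+\kappa_1}-\Gamma,\qquad
\kappa_-=\Gamma-\frac{B^2}{\Gamma-\kappa_1}.
\label{kpm}
\end{equation}
This gives the three regimes of Table~\ref{tab}. In particular, for $\kappa_1<\kappa_c$ no change of $\kappa_2$, however large, produces a non-collinear ground state. The whole film jumps through $90^\circ$ at $\kappa_2=-\kappa_1$.

For $\kappa_1>\kappa_c$ the non-collinear phase is entered continuously. Indeed, for bounded parameters the ground states have bounded $\int\theta'^2dx$. As the parameters converge, any sequence of ground states has a subsequence converging uniformly to a ground state of the limit. On the phase boundary that state is unique and collinear.

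What happens inside the phase depends on the widths. Suppose first that $\ell_1=\ell_2=\ell$, which is the geometry of Ref.~\cite{sb96} if $A$ and $K$ both scale with thickness. Put $a_n=\kappa_n/(\sigma_1+\sigma_2)$. Each terrace contributes $\sigma_\alpha I$ to $E$, where
\begin{equation}
I[\theta]=\int_0^\ell\left[\dot\theta^2+u(1-u)\right]dt+a_1u(0)+a_2u(\ell).
\end{equation}
The condition $D<0$ implies $1+a_1a_2+|a_1+a_2|<0$. Both $(1+a_1)(1+a_2)$ and $(1-a_1)(1-a_2)$ are then negative, so $|a_1|>1$.

Let $\theta_*$ minimize $I$, and put $p=\dot\theta_*/(\sin\theta_*\cos\theta_*)$. The boundary conditions and Eq.~(\ref{EL}) give $p(0)=a_1$, $p(\ell)=-a_2$, and $\dot p=(p^2-1)(2u_*-1)$. Since $p=\pm1$ are solutions of this equation, $p^2>1$ throughout. Writing the boundary terms of $I$ as $-\int_0^\ell (d/dt)(pu)\,dt$, we obtain
\begin{equation}
I[\theta]-I[\theta_*]=\int_0^\ell\left[(\dot\theta-p\sin\theta\cos\theta)^2+(p^2-1)(u-u_*)^2\right]dt .
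\end{equation}
The ground state is therefore unique, and so it varies continuously with $\kappa_2$. In this geometry, apart from the degenerate points, {\em non-collinear order and discontinuous switching exclude each other}.

For $\ell_1\ne\ell_2$ they can occur together. At $\kappa_1=-\kappa_2=\kappa_c$ the only ground states are $0$ and $\pi/2$, so at nearby parameters every ground state is close to one of these. The map $\theta(t)\to\pi/2-\theta(\ell_\alpha-t)$ changes $E$ by $(\kappa_1+\kappa_2)(1-u_1-u_2)$, which cannot be negative for a ground state. The state is thus near $0$ for $\kappa_1+\kappa_2>0$ and near $\pi/2$ for $\kappa_1+\kappa_2<0$. For $\kappa_1$ slightly above $\kappa_c$, the film jumps through almost $90^\circ$ between two non-collinear states.

The collinear jump also survives irregular spacing. Let steps of the two kinds alternate at arbitrary positions, and assign half of each step energy to each adjacent terrace. For $\kappa_1+\kappa_2\ge0$, Eq.~(\ref{key}) bounds the share of a terrace from below by
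\begin{equation}
\left(\sigma-\frac{|\kappa_1|}{2}\right)|u_2-u_1|+\frac{\kappa_1+\kappa_2}{2}\,u_2 .
\end{equation}
If $|\kappa_1|<2\sigma$ on every terrace, then $E\ge0$. Equality requires the same $u$ at all steps and hence a constant $\theta$.

Our result shows that with two steps per period the lower collinear state is a ground state whenever it is linearly stable. This fails with three steps. Take very wide terraces with a common $\sigma$, and step constants $-3\sigma/2$, $-3\sigma/2$, and $4\sigma$. The lower collinear state $\theta\equiv0$ is linearly stable, because its quadratic form tends to $\sum_n(2\sigma+\kappa_n)\theta_n^2$. Yet a $\pi/2$ domain covering the first two steps has energy tending to $2\sigma-3\sigma<0$.

We now return to the atomistic energy (\ref{atom}), because hybridization with Cu also changes the exchange near a step. We allow a cell of any shape and thickness, and $J_{ij}$ of any range and sign. As in a supercell calculation, we consider all states with the period of the cell.

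Define the symmetric matrix $\Lambda$ by $v\cdot\Lambda v=\sum_{i<j}J_{ij}(v_i-v_j)^2$. The exchange energy is $W=\frac12\sum_\mu e_\mu\cdot\Lambda e_\mu$, summed over three orthogonal spin components. Some rotation of the moments can lower $W$ below zero if and only if $\Lambda$ has a negative eigenvalue. This is what the energy gain reported in Ref.~\cite{sb96} would require within Eq.~(\ref{atom}). We show that no such frustration is needed for non-collinear order, and find what is needed instead.

Assume that $\Lambda$ is positive on nonconstant vectors. Let $\rho$ be the least number such that $(v_i-v_j)^2\le\rho\,v\cdot\Lambda v$ for all $v,i,j$. In the familiar network analogy \cite{vann}, it is the largest effective resistance between two sites. Put
\begin{equation}
\kappa=\sum_ik_i,\qquad Q=\sum_iq_i>0,\qquad \tilde k_i=k_i-\kappa q_i/Q .
\end{equation}
Since $\sum_i\tilde k_i=0$, the linear system $\Lambda\psi=\tilde k$ is solvable. Let $P=\tilde k\cdot\psi$ and $\eta=\rho\sum_i|\tilde k_i|$. The number $\eta$ is a ratio of anisotropy to exchange. {\em For $\eta<1$, every ground state is}
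\begin{eqnarray}
\mbox{\em ferromagnetic, along $x$ or $y$, if}\quad&&Q+|\kappa|>2P/(1-\eta),\label{col}\\
\mbox{\em non-collinear if}\quad&&Q+|\kappa|<2P(1-\eta)^2 .\label{noncol}
\end{eqnarray}
The quantity $2P$ is the second-order term of Usadel and Hucht \cite{usadel}. Equations (\ref{col}) and (\ref{noncol}) turn that expansion into a statement about the global minimum with a controlled error.

To prove Eq.~(\ref{col}), let $\langle\cdot\rangle$ be the average with weights $q_i/Q$, and put $h=\langle u(1-u)\rangle$. The lowest collinear energy, antiparallel arrangements included, is $E_0=\min(0,\kappa)$. Since $\kappa\langle u\rangle-E_0\ge|\kappa|h$, Eq.~(\ref{plane}) gives
\begin{equation}
E-E_0\ge W+\sum_i\tilde k_iu_i+(Q+|\kappa|)h .
\end{equation}
Choose a site $j$ with $u_j(1-u_j)\le h$. Write $\hat{\bf x}={\bf e}_j\cos\gamma+{\bf n}\sin\gamma$ with a unit vector ${\bf n}\perp{\bf e}_j$, so that $|\sin2\gamma|\le2\sqrt h$. With ${\bf b}_i={\bf e}_i-{\bf e}_j$ we have exactly
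\begin{equation}
u_i-u_j=\sin2\gamma\;{\bf n}\cdot{\bf e}_i+r_i,\qquad
r_i=b_{ix}^2-|{\bf b}_i|^2\cos^2\gamma .
\end{equation}
Because $|{\bf b}_i|^2\le2\rho W$, all $r_i$ lie in one interval of length $2\rho W$. As the $\tilde k_i$ sum to zero, $|\sum_i\tilde k_ir_i|\le\eta W$. The Cauchy--Schwarz inequality for $\Lambda$ gives $|\sum_i\tilde k_i\,{\bf n}\cdot{\bf e}_i|\le\sqrt{2PW}$. Therefore
\begin{equation}
E-E_0\ge(1-\eta)W-2\sqrt{2PWh}+(Q+|\kappa|)h .
\end{equation}
Under condition (\ref{col}) the right side is positive unless $W=h=0$. A ground state is then uniform with $u=0$ or $1$, and it lies in the plane by Eq.~(\ref{plane}).

To prove Eq.~(\ref{noncol}) we use in-plane states, so we may take $\kappa\ge0$. Choose $\psi$ with $\langle\psi\rangle=0$ and put $\theta_i=\epsilon(1-2\psi_i)$. Then
\begin{equation}
\lim_{\epsilon\to0}E/\epsilon^2=(Q+\kappa)(1+4\langle\psi^2\rangle)-2P+4\sum_i\tilde k_i\psi_i^2 .
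\label{trial}
\end{equation}
Let $\omega=\max\psi-\min\psi$. We have $\omega^2\le\rho P$ and $P\le\frac12\omega\sum_i|\tilde k_i|$, so $\omega\le\eta/2$. Hence $4\langle\psi^2\rangle\le\omega^2\le\eta^2/4$. Also $0\le\psi_i^2\le\rho P$, so the last term of Eq.~(\ref{trial}) is at most $2\eta P$. The limit is thus at most $(Q+\kappa)(1+\eta^2/4)-2P(1-\eta)$. This is negative under condition (\ref{noncol}), because $(1+\eta^2/4)(1-\eta)\le1$. The trial state lies below every collinear state, as claimed.

Since $P=\max_v(2\tilde k\cdot v-v\cdot\Lambda v)$, weakening any exchange bond at fixed anisotropies can only increase $P$. This is a precise sense in which a Cu wire can promote non-collinearity while the exchange is still stable.

For an order-of-magnitude comparison with Co/Cu, assume bulk-like values of $2\times10^{-11}$~J/m for the stiffness and $5\times10^4$~J/m$^3$ for the fourfold constant. Then $\sigma\approx0.29$~meV per step atom for each Co layer. Equation (\ref{kc}) gives $\kappa_c$ of at least about 2.0~meV for terraces of 4 and 3 layers, and 3.2~meV for 6 and 5 layers. The anisotropies calculated for the corresponding decorated steps are 0.18 and 0.33~meV \cite{cinal}, about ten times smaller. Step constants of this size place the films in the first row of Table~\ref{tab}, in agreement with the abrupt switching observed. The non-collinear phase is more likely in the thinnest films, where the volume and surface parts of the fourfold anisotropy cancel \cite{krams}.

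In conclusion, we have found the exact boundary between collinear and non-collinear ground states for a film with two steps per period. A Cu wire can switch the easy axis with no non-collinearity at all. A non-collinear phase appears precisely when the anisotropy of the other step exceeds $\sqrt{SC}$ in magnitude, and for equal reduced widths it removes the discontinuity. For an atomistic cell with stable exchange, one linear system built from collinear data decides the question up to a relative error of order $\eta$.

\begin{table}
\caption{Ground states of Eq.~(\protect\ref{cont}) as decoration lowers $\kappa_2$ at fixed $\kappa_1>0$. The thresholds are given in Eqs.~(\protect\ref{kc}) and (\protect\ref{kpm}), and $\Gamma=(S+C)/2$.}
\begin{tabular}{cccc}
Step 1 & Along the steps & Non-collinear & Across the steps\\
\tableline
$\kappa_1<\kappa_c$ & $\kappa_2\ge-\kappa_1$ & never & $\kappa_2\le-\kappa_1$\\
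$\kappa_c<\kappa_1<\Gamma$ & $\kappa_2\ge\kappa_+$ & $\kappa_-<\kappa_2<\kappa_+$ & $\kappa_2\le\kappa_-$\\
$\kappa_1\ge\Gamma$ & $\kappa_2\ge\kappa_+$ & $\kappa_2<\kappa_+$ & never\\
\end{tabular}
\label{tab}
\end{table}

\end{document}
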